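\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\oc}{\mathscr{C}}
\newcommand{\od}{\mathscr{D}}
\newcommand{\kb}{\bar{k}}
\newcommand{\ku}{K^{u}}
\newcommand{\dr}{\Div^{\{r\}}}
\newcommand{\dro}{\Div^{\{1\}}}

\begin{document}

\title{A short proof of the descent criterion for curves with totally degenerate reduction}
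\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a non-archimedean local field $K$, with ring of integers $R$, uniformizer $\pi$ and maximal unramified extension $\ku$. Its residue field $k$ has characteristic $p$ and $q$ elements, and $\sigma$ denotes the Frobenius of $\kb/k$. Consider a smooth, proper, geometrically integral curve $C/K$ of genus at least $2$, with minimal proper regular model $\oc$ and special fiber $C_k$. We suppose that $C_{\kb}$ is a connected, reduced, nodal curve, and that each of the irreducible components $C_1,\dots,C_v$ of $C_k$ has normalization $\PP^1_k$. Throughout, $r$ is a positive integer prime to $p$.

Sharif~\cite{Sh} found an explicit test for a line bundle on $C$ to be an $r$th power. It applies to the group $\dr C$ of divisors whose reduction avoids the nodes and has degree divisible by $r$ on every $C_i$. From cycles on the dual graph he constructs homomorphisms $\gamma_j$ from $\dr C$ to finite cyclic groups. He also specifies finitely many principal divisors $\dv f_\delta$, and proves the following.

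\begin{theorem}\label{thm:intro}
The class of $D\in\dr C$ belongs to $r\Pic C$ exactly when one of the divisors $D+\dv f_\delta$ is killed by all the $\gamma_j$.
\end{theorem}

We give a short proof of this theorem. The precise statement is Theorem~\ref{thm:main}. It contains Sharif's explicit version, the last corollary of \cite[\S3.4]{Sh}, in which the divisors need only be defined over $\ku$. It also drops his hypothesis that the toric part of the Jacobian be principally decomposable.

As an illustration, \S\ref{sec:Bd} treats the curves $y^2=g^2+\pi h$ from the introduction of~\cite{Sh}. Theorem~\ref{thm:theta} decides whether they have a rational theta characteristic, for every factorization type of $g$. Theorem~\ref{thm:torsion} gives the prime-to-$p$ rational torsion of their Jacobians, and corrects the formula in the arXiv version of~\cite{Sh}.

The proof in~\cite{Sh} takes place on the N\'eron model of the Jacobian. The class is moved into the torus $T$ of its special fiber. A point of $T(k)$ can be divisible on the N\'eron model without being divisible in $T(k)$, so a connecting homomorphism from the component group has to be introduced and computed. This draws on Raynaud's description of the N\'eron model~\cite{Ra}, rationality results of Bosch and Liu~\cite{BL}, and the theory of tori over finite fields.

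Our idea is to extend the $r$th root to $\oc$ instead. An extension of a line bundle to $\oc$ is determined by its degrees on the $C_i$. Comparing degrees shows that the class of $D$ is divisible by $r$ if and only if the closure of some $D+\dv f_\delta$ is so in $\Pic\oc$. The binomial series moves that question to $C_k$, where it is answered by gluing constants. No Jacobian, N\'eron model, algebraic torus or connecting homomorphism from the component group appears. Beyond basic facts on divisors and sheaf cohomology, we use only Grothendieck's existence theorem and Galois descent over a finite field.

The criterion and the method of evaluating cycles on divisors are Sharif's, and the separate ingredients of our proof are classical. Describing line bundles on $C$ as line bundles on $\oc$ modulo fibral divisors underlies Raynaud's work~\cite{Ra}. Edixhoven~\cite[\S3]{Ed} and Caporaso~\cite[\S3]{Ca} use this description on the special fiber, and Corollary~\ref{cor:presentation} is a version of it for rational classes. The comparison of $\Pic\oc$ with $\Pic C_k$ is well known from the study of Brauer groups; compare \cite[Lemma~9]{Te}. The gluing calculation is the usual one, as in \cite[\S9.2]{BLR} and \cite[\S3.3]{Sh}. Taking the cokernel of $\sigma-q$ on a character lattice is a standard device for finite tori; see Deligne and Lusztig~\cite[\S5]{DL}. No result of~\cite{Sh} is assumed.

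\section{Basic facts on line bundles on the model}
\label{sec:model}

For a line bundle or Cartier divisor on $\oc$, $C_k$ or $C_{\kb}$, we write $\deg$ for its \emph{multidegree}, the vector in $\Z^v$ of its degrees on the $C_i$. Let $V=\bigoplus\Z C_i$ be the group of fibral divisors, and let $\Z^v_0\subset\Z^v$ consist of the vectors with sum zero.

Let $\dro C$ be the group of divisors $D$ on $C$ whose closure $\od$ in $\oc$ avoids the nodes. For such $D$, put $\tau(D)=\od|_{C_k}$ and $\deg D=\deg\tau(D)$. The same notation applies over $\ku$, where $\tau(D)$ is a divisor on $C_{\kb}$. An \emph{extension} of $L\in\Pic C$ is an element of $\Pic\oc$ restricting to $L$.

\begin{lemma}\label{lem:ext}
Let $L\in\Pic C$.
\begin{enumerate}
\item[(a)] $L$ has an extension $\LL$, and its extensions are the $\LL(F)$ with $F\in V$.
\item[(b)] We have $\deg V\subset\Z^v_0$, and two extensions of $L$ with the same multidegree are equal.
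\item[(c)] If $D\in\dro C_{\ku}$ represents $L$ over $\ku$, then some extension of $L$ restricts to $\OO(\tau(D))$ on $C_{\kb}$.
\item[(d)] Every extension of $L$ is $\OO(\od)$ for some $D\in\dro C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\oc$ is regular, $\Pic\oc$ is its group of Weil divisor classes. The prime divisors not meeting $C$ are the $C_i$.

(b) Let $F=\sum a_iC_i$. As $\sum C_i=\dv\pi$, we have
\[
(F\cdot C_i)=\sum_{j\ne i}(a_j-a_i)(C_i\cdot C_j).
\]
These numbers sum to zero. If they all vanish and $a_i$ is maximal, then $a_j=a_i$ whenever $C_j$ meets $C_i$. By connectedness, $F$ is then a multiple of $\dv\pi$.

(c) The base change of $\oc$ to the integers of $\ku$ is regular. Its group of fibral divisors is still $V$, because the $C_i$ are geometrically integral. So, as in (a), $\OO(\od)$ is the pullback of $\LL(F)$ for some $F\in V$.

(d) The scheme $\oc$ is projective \cite[Theorem~8.3.16]{Liu}, so the nodes and the generic points of the $C_i$ lie in one affine open set. A line bundle is free over the semilocal ring of these points. A generator is a rational section whose divisor is horizontal and avoids the nodes.
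\end{proof}

\begin{lemma}\label{lem:lift}
The restriction map $\Pic\oc\to\Pic C_k$ is onto, and its kernel is uniquely $r$-divisible. Hence a line bundle on $\oc$ is an $r$th power if and only if its restriction to $C_k$ is.
\end{lemma}

\begin{proof}
Let $\hat\OO=\varprojlim\OO_\oc/\pi^n$, a sheaf on the Zariski space of $C_k$. Grothendieck's existence theorem \cite[\S5.1]{EGA} says that, on a proper scheme over a complete noetherian local ring, formal completion is an equivalence of categories of coherent sheaves. It gives $\Pic\oc=H^1(C_k,\hat\OO^\times)$. With $U=1+\pi\hat\OO$, there is an exact sequence
\[
1\to U\to\hat\OO^\times\to\OO_{C_k}^\times\to1 .
\]
The global units on $C_k$ are the constants $k^\times$, which lift to $R^\times$. Also $H^2(C_k,U)=0$, since $C_k$ is a noetherian space of dimension one. So restriction is onto with kernel $H^1(C_k,U)$. The binomial series for $(1+z)^{1/r}$ has coefficients in $\Z[1/r]$. Therefore the $r$th power map is an automorphism of $U$, and so of $H^1(C_k,U)$.
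\end{proof}

\section{The descent criterion}
\label{sec:descent}

\subsection{Overview}
\label{sec:overview}

Let $\dr C$ consist of the $D\in\dro C$ with $\deg D\in r\Z^v$, and similarly over $\ku$. Its image in $\Pic C$ is written $\Pic^{\{r\}}C$. By Lemma~\ref{lem:ext}(a) and (d), every class has a representative $D\in\dro C$, and it lies in $\Pic^{\{r\}}C$ if and only if $\deg D\in r\Z^v+\deg V$. In particular $r\Pic C\subset\Pic^{\{r\}}C$.

Put
\[
\Phi=\Z^v_0/\deg V .
\]
This is Raynaud's description of the component group of the Jacobian \cite[Proposition~8.1.2]{Ra}, in which a divisor of total degree zero represents the class of its multidegree. We use only the displayed definition.

For each $\delta$ in the finite group $\Phi[r]$, choose any representative $z_\delta\in\Z^v_0$ and any function $f_\delta\in\ku(C)^\times$ with
\[
\dv f_\delta\in\dro C_{\ku},\qquad \deg(\dv f_\delta)=-rz_\delta .
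\]
Such a function exists, even over $K$: take $F\in V$ with $\deg F=-rz_\delta$, and apply Lemma~\ref{lem:ext}(d) to the extension $\OO(F)$ of the trivial bundle.

It remains to define the maps $\gamma_j$. They will come from coordinates on $\Pic C_k$.

\subsection{One-cycles as divisors}
\label{sec:cycles}

Let $\Gamma$ be the dual graph of $C_{\kb}$, and let $\tilde C$ be the normalization of $C_{\kb}$, a disjoint union of $v$ projective lines. Orient each edge $e$ by naming the two points $e',e''\in\tilde C$ above the corresponding node. We identify $H_1=H_1(\Gamma,\Z)$, as a Galois module, with the group of divisors
\[
\gamma=\sum_e m_e(e'-e'')
\]
that have degree zero on every line.

For a function $t$ on $\tilde C$ and a divisor $E=\sum n_y\,y$ avoiding its zeros and poles, write $t(E)=\prod t(y)^{n_y}$. On each $C_i$ fix a $k$-rational divisor $B_i$ of degree one avoiding the nodes. For instance, take the difference of two closed points of large consecutive degrees. For $\gamma\in H_1$, let $t_\gamma$ be the unique function on $\tilde C$ with
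\[
\dv t_\gamma=\gamma,\qquad t_\gamma(B_i)=1\quad\text{for all } i.
\]
Uniqueness gives
\begin{equation}\label{eq:t}
t_{\gamma+\gamma'}=t_\gamma t_{\gamma'},\qquad t_{\sigma\gamma}(\sigma E)=t_\gamma(E)^q .
\end{equation}
For $D\in\dro C_{\ku}$, we abbreviate $t(\tau(D))$ to $t(D)$.

The determinant of $\sigma-q$ on $H_1$ is $\pm1$ modulo $q$, so its cokernel is finite of order prime to $p$. Choose cycles $\gamma_1,\dots,\gamma_s$ with
\begin{equation}\label{eq:decomp}
H_1/(\sigma-q)H_1=\bigoplus_j(\Z/n_j\Z)\,\gamma_j .
\end{equation}
Let $\mu_j\subset\kb^\times$ be the cyclic subgroup of order $n_j$, and let $\mu_j^r$ be its subgroup of $r$th powers. Evaluation at the $\gamma_j$ identifies
\[
\mu:=\Hom\big(H_1/(\sigma-q)H_1,\ \kb^\times\big)=\prod_j\mu_j .
\]

\subsection{Line bundles on the special fiber}

\begin{proposition}\label{prop:fiber}
There is an isomorphism
\[
\rho:\Pic C_k\longrightarrow\Z^v\times\prod_j\mu_j
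\]
which sends a line bundle to $\big(\deg E;(t_{\gamma_j}(E))_j\big)$, where $E$ is any divisor on the smooth locus of $C_{\kb}$ that represents it over $\kb$.
\end{proposition}

\begin{proof}
The group $\Pic C_{\kb}$ consists of the divisors $E$ on the smooth locus, modulo the divisors of those functions $u$ on $\tilde C$ with $u(e')=u(e'')\in\kb^\times$ for all $e$. Put $\phi_E(\gamma)=t_\gamma(E)$. We first show that $E\mapsto(\deg E;\phi_E)$ induces an isomorphism
\begin{equation}\label{eq:geom}
\Pic C_{\kb}\cong\Z^v\times\Hom(H_1,\kb^\times).
\end{equation}
The $B_i$ map to the standard basis of $\Z^v\times\{1\}$, so it is enough to treat multidegree zero.

In that case $E=\dv u$ for a function $u$ on $\tilde C$, unique up to a scalar on each line. The ratios $u(e')/u(e'')$ form a $1$-cochain on $\Gamma$, and rescaling $u$ changes it by an arbitrary coboundary. Thus $E$ is principal on $C_{\kb}$ exactly when this cochain is a coboundary. Every cochain occurs, by interpolation. So the classes of multidegree zero form the group $H^1(\Gamma,\kb^\times)=\Hom(H_1,\kb^\times)$, with $E$ corresponding to $\gamma\mapsto u(\gamma)$.

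Now $u(\gamma)=t_\gamma(E)$, by Weil reciprocity on $\PP^1$. Explicitly, choose a coordinate on one line with $\infty$ outside both supports, and write $\gamma=\sum m_x\,x$ and $E=\sum n_y\,y$ there. Since $\sum m_x=\sum n_y=0$, this line contributes $\prod_{x,y}(x-y)^{m_xn_y}$ to each side. This proves~\eqref{eq:geom}.

For a proper, geometrically reduced and geometrically connected $k$-scheme $X$, Galois descent gives an exact sequence $0\to\Pic X\to(\Pic X_{\kb})^\sigma\to\Br k$; see \cite[\S8.1, Proposition~4]{BLR}. As $k$ is finite, $\Br k=0$ and $\Pic C_k=(\Pic C_{\kb})^\sigma$. By~\eqref{eq:t} and~\eqref{eq:geom}, the class of $E$ is fixed by $\sigma$ if and only if $\phi_E(\sigma\gamma)=\phi_E(\gamma)^q$ for all $\gamma$. This says that $\phi_E\in\mu$.
\end{proof}

\subsection{Descent and torsion}

The descent maps of Theorem~\ref{thm:intro} are
\[
\gamma_j:\dr C\to\mu_j/\mu_j^r,\qquad D\mapsto t_{\gamma_j}(D).
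\]

\begin{theorem}\label{thm:main}
Let $L\in\Pic C$ be represented over $\ku$ by $D\in\dr C_{\ku}$. Then $t_{\gamma_j}(D+\dv f_\delta)\in\mu_j$ for all $j$ and $\delta$. Moreover, $L\in r\Pic C$ if and only if some $\delta\in\Phi[r]$ satisfies
\begin{equation}\label{eq:crit}
t_{\gamma_j}(D+\dv f_\delta)\in\mu_j^r\qquad\text{for all } j.
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:ext}(c), applied to $D$ and to $D+\dv f_\delta$, gives extensions $\LL$ and $\LL_\delta$ of $L$ with
\[
\deg\LL=\deg D,\qquad \deg\LL_\delta=\deg D-rz_\delta\in r\Z^v .
\]
The remaining coordinates of $\rho(\LL_\delta|_{C_k})$ are the values $t_{\gamma_j}(D+\dv f_\delta)$, which therefore lie in $\mu_j$. By Proposition~\ref{prop:fiber} and Lemma~\ref{lem:lift}, condition~\eqref{eq:crit} says exactly that $\LL_\delta$ is an $r$th power. If this holds for some $\delta$, then $L$ is an $r$th power.

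Conversely, let $L=M^{\otimes r}$, and let $\MM$ be an extension of $M$. Put
\[
z=\tfrac1r\deg D-\deg\MM\in\Z^v .
\]
Both $\LL$ and $\MM^{\otimes r}$ extend $L$, so $rz\in\deg V$. Hence $z$ lies in $\Z^v_0$ and represents some $\delta\in\Phi[r]$. After twisting $\MM$ by a fibral divisor, we may assume $z=z_\delta$. Then $\MM^{\otimes r}$ and $\LL_\delta$ are extensions of $L$ with the same multidegree. By Lemma~\ref{lem:ext}(b), $\LL_\delta=\MM^{\otimes r}$.
\end{proof}

\begin{remark}\label{rmk:compare}
We check that Sharif's groups and maps are a special case of ours. His hypothesis of principal decomposability is that $H_1=\bigoplus\Z[\sigma]\gamma_j$. Each summand is then $\Z[x]/(P_j)$, where $P_j$ is the characteristic polynomial of $\sigma$ on it. So~\eqref{eq:decomp} holds with $n_j=P_j(q)$, and $\mu_j$ is his group $\mu(T_j)$.

In place of $t_{\gamma_j}$, he uses a function $t$ with the same divisor, scaled so as to take $k$-rational divisors into $\mu_j$. For any such $t$ and any $D\in\dr C_{\ku}$,
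\[
t(D)=t_{\gamma_j}(D)\prod_i t(B_i)^{(D\cdot C_i)}\equiv t_{\gamma_j}(D)\pmod{\mu_j^r},
\]
so condition~\eqref{eq:crit} is unchanged.

His recipe for the scaling is to require $t(b_i)\in\mu_j$ at a $k$-point $b_i$ of the $i$th line, outside the support of $\gamma_j$ but possibly above a node. This does give $t(B_i)\in\mu_j$. Indeed, the rational divisor $B_i-b_i$ avoids all conjugates of $\gamma_j$. By~\eqref{eq:t}, the homomorphism $\gamma\mapsto t_\gamma(B_i-b_i)$ on $\Z[\sigma]\gamma_j$ kills the image of $\sigma-q$, and so $t(B_i)/t(b_i)\in\mu_j$. (When a cycle visits a line several times, \cite{Sh} scales the factors of $t$ separately. We understand this to be done so that $t$ still takes rational divisors into $\mu_j$, as the argument there requires. A common base point suffices.)
\end{remark}

The same facts give the torsion. For a line bundle or divisor on $\oc$, write $\rho$ also for the value of $\rho$ on the restriction of its class to $C_k$. Set
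\[
P=(\Z^v\times\mu)/\rho(V).
\]

\begin{corollary}\label{cor:presentation}
The map $\Pic C\to P$, given by applying $\rho$ to any extension, induces isomorphisms $\Pic C/r\Pic C\cong P/rP$ and $(\Pic C)[r]\cong P[r]$.
\end{corollary}

\begin{proof}
The map is well defined by Lemma~\ref{lem:ext}(a). By Lemma~\ref{lem:lift} and Proposition~\ref{prop:fiber}, it is onto, and its kernel is the image of the uniquely $r$-divisible group $\ker(\Pic\oc\to\Pic C_k)$. That group injects into $\Pic C$ by Lemma~\ref{lem:ext}(b). A surjection with uniquely $r$-divisible kernel induces both isomorphisms.
\end{proof}

\section{Curves with two components}
\label{sec:Bd}

Let $d\ge3$ with $p\nmid2d$. Take $g,h\in R[x]$, with $g$ monic of degree $d$ and $h$ of degree at most $2d$. Assume that the reduction $\bar g$ is separable and prime to $\bar h$. In this section $C$ is the curve of genus $d-1$ given by
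\[
y^2=g^2+\pi h,
\]
$J$ is its Jacobian, and $A=k[x]/(\bar g)$.

\subsection{General facts}

\begin{lemma}\label{lem:Bd}
For this curve,
\[
P=\big(\Z^2\times A^\times/k^\times\big)\big/\big\langle(d,-d;\bar h)\big\rangle,
\]
and the canonical class maps to $(d-2,d-2;1)$.
\end{lemma}

\begin{proof}
Regard $g$ and $h$ as forms of degrees $d$ and $2d$. The equation
\begin{equation}\label{eq:model}
(y-g)(y+g)=\pi h
\end{equation}
defines a double cover of $\PP^1_R$. Its special fiber consists of two lines $C^\pm$, given by $y=\pm\bar g$, which cross above the roots $\alpha$ of $\bar g$. At a node $h$ is a unit, so $y-g$ and $y+g$ generate the maximal ideal. The cover is therefore regular. Both components have self-intersection $-d$, so it is the minimal model $\oc$.

Take the points $\infty^\pm\in C^\pm$ as the $B_i$. The cycles are $\gamma=\sum m_\alpha(\alpha^+-\alpha^-)$ with $\sum m_\alpha=0$, and $t_\gamma=\prod(x-\alpha)^{\pm m_\alpha}$ on $C^\pm$. We have $\Hom(H_1,\kb^\times)=(A\otimes\kb)^\times/\kb^\times$, where $a$ corresponds to $\gamma\mapsto\prod a(\alpha)^{m_\alpha}$. By Hilbert's Theorem~90, the group of Galois invariants is $\mu=A^\times/k^\times$.

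The pullback $\OO(1)$ from $\PP^1_R$ restricts to $\OO(\infty^++\infty^-)$ on $C_k$, so $\rho(\OO(1))=(1,1;1)$. The canonical bundle of $C$ is $\OO(d-2)$, which gives the last assertion.

By~\eqref{eq:model}, the section $y-g$ of $\OO(d)$ has divisor $C^++Z$, where $Z$ is horizontal and meets $C_k$ in the $2d$ zeros of the form $\bar h$ on $C^+$. Zeros at infinity contribute $1$ to $t_\gamma(Z)$. Letting $\beta$ run over the others with multiplicity,
\[
t_\gamma(Z)=\prod_{\alpha,\beta}(\beta-\alpha)^{m_\alpha}=\prod_\alpha\bar h(\alpha)^{m_\alpha}.
\]
Thus $\rho(Z)=(2d,0;\bar h)$. Since $C^++C^-$ is principal, $\rho(V)$ is generated by $\rho(C^-)=\rho(Z)-\rho(\OO(d))=(d,-d;\bar h)$.
\end{proof}

\subsection{Rational theta characteristics}

A rational theta characteristic is a square root in $\Pic C$ of the canonical class.

\begin{theorem}\label{thm:theta}
The curve $C$ has a rational theta characteristic if and only if $d$ is even or $\bar h\in k^\times A^{\times2}$.
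\end{theorem}

\begin{proof}
By Corollary~\ref{cor:presentation} and Lemma~\ref{lem:Bd}, there is one if and only if $(d-2,d-2;1)$ or $(2d-2,-2;\bar h)$ is divisible by $2$ in $\Z^2\times A^\times/k^\times$.
\end{proof}

This contains the cases with $d$ odd treated in \cite[\S4.1]{Sh}. If $\bar g$ is irreducible of odd degree, then $A^\times=k^\times A^{\times2}$ and the condition always holds. If $\bar g$ has a root $\alpha_0\in k$, the condition says that $\bar h(\alpha_0)\bar h$ is a square in $A$. Equivalently, for each root $\alpha$, the norm of $\bar h(\alpha_0)\bar h(\alpha)$ from $k(\alpha)$ to $k$ is a square.

\subsection{Torsion on the Jacobian}

\begin{theorem}\label{thm:torsion}
The prime-to-$p$ torsion subgroup of $J(K)$ is
\[
J(K)(p')\cong\big(\Z\times A^\times/k^\times\big)\big/\big\langle(d;\bar h)\big\rangle .
\]
Suppose that the roots $\alpha_0,\dots,\alpha_{d-1}$ of $\bar g$ lie in $k$. Let $W\subset k^\times$ be generated by the ratios $\bar h(\alpha_i)/\bar h(\alpha_0)$, and put $m=[k^\times:Wk^{\times d}]$ and $n=d/m$. Then
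\[
J(K)(p')\cong\big(\Z/(q-1)\Z\big)^{d-2}\oplus\Z/n(q-1)\Z\oplus\Z/m\Z .
\]
\end{theorem}

\begin{proof}
The smooth point $\infty^+$ lifts to $C(K)$, so $J(K)=\Pic^0C$. The part of $P$ of total degree zero is the first group displayed. It is finite of order prime to $p$, and contains all the torsion of $P$. Corollary~\ref{cor:presentation} gives the first assertion.

In the split case $A^\times/k^\times\cong(k^\times)^{d-1}$, and $\bar h$ becomes the vector of ratios. Identify $k^\times$ with $\Z/(q-1)\Z$. By Euclid's algorithm, a change of basis takes this vector to $(w,0,\dots,0)$, where $w$ generates $W$. The group becomes
\[
\big(\Z/(q-1)\Z\big)^{d-2}\oplus\Z^2/\langle(d,w),(0,q-1)\rangle .
\]
The last summand has invariant factors $\gcd(d,w,q-1)=m$ and $d(q-1)/m$.
\end{proof}

The formula in \S4.2 of the arXiv version of~\cite{Sh} has the same shape, but with $n=[Wk^{\times d}:k^{\times d}]$ and $m=d/n$. It agrees with ours when $d\mid q-1$, but it is not correct in general.

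\begin{example}
Take $K=\mathbb{Q}_7$, $g=x(x-1)(x-2)(x-3)$ and $h=x+1$, so that $W=k^\times$. Theorem~\ref{thm:torsion} gives $(\Z/6\Z)^2\oplus\Z/24\Z$, so $\#J(K)[2]=8$. The other formula gives $(\Z/6\Z)^2\oplus\Z/12\Z\oplus\Z/2\Z$, and would make this number $16$.

Here is an independent count. The points of $J[2]$ correspond to the sets of roots of $g^2+7h$ of even size, up to complement. This polynomial is a product of four quadratics, with splitting fields $K(\sqrt{-7a})$ for $a=1,2,3,4$. Inertia interchanges the two roots in all four pairs at once. So a rational point comes from a union of pairs, or from a set containing one root from each pair. Only $a=3$ is a nonsquare modulo $7$, so some Galois element interchanges the third pair alone. This rules out sets of the second kind and leaves $2^4/2=8$ points.
\end{example}

\section{Closing remarks}

Two obstacles to treating all curves with totally degenerate semi-stable reduction are raised in \cite[\S6]{Sh}. The first, that a principal decomposition may not exist, is removed by~\eqref{eq:decomp}. The second is that Frobenius may permute the components of $C_{\kb}$.

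Corollary~\ref{cor:presentation} holds in that case too. The normalization of a $k$-irreducible component $C_i$ is then $\PP^1$ over a finite extension of $k$. For a line bundle on $C_k$, let the $i$th coordinate of $\deg$ be its degree on any one line above $C_i$. Choose the $k$-rational divisor $B_i$ to have degree one on each such line, and normalize $t_\gamma$ line by line against the corresponding part of $B_i$. Then~\eqref{eq:t} still holds, and so does~\eqref{eq:geom}, with one integer coordinate for each line. Taking invariants gives $\Pic C_k\cong\Z^v\times\mu$ as before. The other inputs to the corollary are Lemma~\ref{lem:ext}(a), the uniqueness in Lemma~\ref{lem:ext}(b), and Lemma~\ref{lem:lift}, whose proofs do not use geometric irreducibility.

Thus $P$ decides $r$-divisibility in $\Pic C$ for every curve with totally degenerate semi-stable reduction. In this generality $\Pic C$ can be smaller than the group of $K$-points of the Picard scheme, and we make no claim about the larger group.

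\begin{thebibliography}{10}

\bibitem{BL}
S.~Bosch and Q.~Liu, \emph{Rational points of the group of components of a N\'eron model}, Manuscripta Math. \textbf{98} (1999), 275--293.

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem{Ca}
L.~Caporaso, \emph{N\'eron models and compactified Picard schemes over the moduli stack of stable curves}, Amer. J. Math. \textbf{130} (2008), 1--47; arXiv:math/0502171.

\bibitem{DL}
P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem{Ed}
B.~Edixhoven, \emph{On N\'eron models, divisors and modular curves}, J. Ramanujan Math. Soc. \textbf{13} (1998), 157--194; arXiv:math/9806173.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

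\bibitem{Liu}
Q.~Liu, \emph{Algebraic Geometry and Arithmetic Curves}, Oxford University Press, 2002.

\bibitem{Ra}
M.~Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES \textbf{38} (1970), 27--76.

\bibitem{Sh}
S.~Sharif, \emph{A descent map for curves with totally degenerate semi-stable reduction}, J. Th\'eor. Nombres Bordeaux \textbf{25} (2013), 211--244. All references here are to the version arXiv:1202.2891.

\bibitem{Te}
E.~Tengan, \emph{Cyclicity and indecomposability in the Brauer group of a $p$-adic curve}, arXiv:1802.02322.

\end{thebibliography}

\end{document}
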